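\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\RUC}{RUC}
\DeclareMathOperator{\spn}{sp}

\begin{document}

\title{Compact products and reflexive representations of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Megrelishvili's theorem that the weakly almost
periodic functions on a flow are those which come from representations on
reflexive Banach spaces, together with its assertions on strong continuity.
The Davis--Figiel--Johnson--Pe{\l}czy\'nski factorization is not used. We
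write down the unit ball of the required space as a set of series. It is weakly
compact because it is a continuous image of a product of compact spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A semigroup $S$ which acts on a space $X$ acts also on the Banach space
$C(X)$, and the points of $X$ become functionals on $C(X)$. Suppose that a
function $f$ can be recovered in the same way from an action of $S$ by
contractions on a \emph{reflexive} space. Then the orbit of $f$ is relatively
weakly compact; in other words, $f$ is \emph{weakly almost periodic} (wap). For
functions on semigroups this observation goes back to Eberlein \cite{Eb}.

Does every wap function arise in this way? The WAP Representation Theorem of
Megrelishvili \cite[Theorem 4.6]{Me} says that it does. Consequently a flow is
wap iff its reflexive representations determine its topology. Earlier results
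of this kind are due to Young \cite{Yo} and Kaijser \cite{Ka} for Banach
algebras, and to Shtern \cite{Sh} and Megrelishvili \cite{Meop} for compact
semitopological semigroups.

The difficulty is to produce the reflexive space. The proof in \cite{Me} first
reduces, through strict dualities and the Ellis semigroup, to a compact acting
semigroup. It then applies the factorization of Davis, Figiel, Johnson and
Pe{\l}czy\'nski \cite{DFJP}, in the isometric form of \cite{LNO}. Other
treatments, such as \cite{Da, GM} and the sketch in \cite{Pe}, rest on the same
factorization. It starts from a weakly compact convex symmetric set $W$ in a
Banach space $E$, renorms $E$ by each of the sets $2^nW+2^{-n}B(E)$, and takes
the diagonal in the $l_2$-sum of the renormed spaces. To prove reflexivity one
identifies the second dual of this sum, deduces that the second adjoint of the
inclusion of the diagonal into $E$ is injective, and shows that its range lies
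in $E$.

Our proof needs none of these steps. As the unit ball we take
\[
B=\Big\{\sum_{n\ge1} a_nw_n:\ \sum_{n\ge1} a_n^2\le 1,\ \ w_n\in W,\ \
\|w_n\|\le 2^{-n}\Big\}.
\]
The parameters $(a_n)$ and $(w_n)$ run over a compact product space. A
functional which is bounded on $B$ turns the series into a uniformly convergent
series of continuous functions of the parameters. Hence $B$ is weakly compact
in the space that it spans, and this space is reflexive. Any contraction which
preserves $W$ obviously preserves $B$, so the representation theorem follows at
once.

The space itself is not new. It is the limiting $J$-method interpolation space,
with $\theta=0$ and $q=2$, of the couple $(\spn W,E)$; such spaces were studied
by Cobos, Fern\'andez-Cabrera, K\"uhn and Ullrich \cite{CFKU}. The idea of
gaining reflexivity by combining $W$ and $B(E)$ with the help of $l_2$ belongs
to \cite{DFJP}. Weak compactness under real interpolation is treated by
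Beauzamy \cite{Be}, and in limiting cases by Cobos and Segurado \cite{CS}. Our
contribution is the direct compactness argument of Lemma \ref{l:ball}, which we
have not seen elsewhere, and the resulting proof of the theorem. No result of
these papers is used. We do not discuss the Asplund representations of
\cite{Me}.

\section{Preliminaries}

Normed spaces are real. We write $B(E)$ for the closed unit ball of $E$,
$\Theta(E)$ for the semigroup of linear operators of norm at most $1$, and
$\spn$ for the linear span. The space $C(X)$ of bounded continuous real
functions carries the supremum norm.

An \emph{$S$-flow} is a topological space $X$ with a separately continuous left
action of a semitopological semigroup $S$. Neither $S$ nor $X$ has to be
compact. If $S$ has an identity, it acts as the identity map. The formula
$(fs)(x)=f(sx)$ defines a right action of $S$ on $C(X)$ by linear contractions.
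For $f\in C(X)$ we write $f\in\WAP_S(X)$ if $fS$ is relatively weakly compact,
and $f\in\RUC_S(X)$ if the orbit map $s\mapsto fs$ is norm continuous. The set
$\RUC_S(X)$ is a closed subspace of $C(X)$. It is invariant because
$(ft)s=f(ts)$.

\begin{defin}[{see \cite[Definition 3.1]{Me}}]
A \emph{representation} of $(S,X)$ on a Banach space $V$ is a pair
$(h,\alpha)$. Here $h:S\to\Theta(V)$ is an antihomomorphism, written
$h(s)v=vs$, and $\alpha:X\to B(V^*)$ is a weak$^*$ continuous map such that
\[
\langle vs,\alpha(x)\rangle=\langle v,\alpha(sx)\rangle
\qquad (v\in V,\ s\in S,\ x\in X).
\]
We call $h$ \emph{weakly} (\emph{strongly}) \emph{continuous} if all maps
$s\mapsto vs$ are weakly (norm) continuous.
\end{defin}

For reflexive $V$, weak$^*$ continuity of $\alpha$ is the same as weak
continuity. We use the following textbook facts; see \cite[Sections 2.5 and
2.8]{Meg}.

\begin{fact}\label{f:basic} \
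\begin{itemize}
\item[(i)] (Mazur) A closed convex subset of a normed space is weakly closed.
\item[(ii)] A normed space is a reflexive Banach space iff its closed unit ball
is weakly compact.
\item[(iii)] (Krein--\v{S}mulian) In a Banach space, the closed convex hull of
a relatively weakly compact set is weakly compact.
\item[(iv)] (Eberlein--\v{S}mulian) A subset $A$ of a Banach space is
relatively weakly compact iff every sequence in $A$ has a weakly convergent
subsequence. In this case each point in the weak closure of $A$ is the weak
limit of a sequence from $A$.
\end{itemize}
\end{fact}

Item (iii) serves only to make an orbit convex, as it does in \cite{Me}. Item
(iv) enters only in the strong continuity for groups and in Corollary
\ref{c:flow}.

\section{Weakly compact sets and reflexive spaces}

\begin{lemma}\label{l:ball}
Let $W$ be a nonempty weakly compact convex symmetric subset of a Banach space
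$E$. Put $W_n=\{w\in W:\|w\|\le 2^{-n}\}$ for $n\ge1$, and
\[
B=\Big\{\sum_{n\ge1} a_nw_n:\ (a_n)\in B(l_2),\ w_n\in W_n\Big\}\subset B(E).
\]
Let $N$ be the Minkowski functional of $B$ on $V=\spn B$. Then:
\begin{itemize}
\item[(i)] $(V,N)$ is a reflexive Banach space with closed unit ball $B$.
\item[(ii)] $\spn W$ is a dense subspace of $V$, and the norms $N$ and
$\|\cdot\|$ induce the same topology on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
The series converge absolutely in $E$. The set $B$ is symmetric, and it is
convex because $aW_n+bW_n=(|a|+|b|)W_n$. Thus $N$ is a norm on $V$ with
$\|\cdot\|\le N$, and by definition
\begin{equation}\label{e:N}
N\Big(\sum a_nw_n\Big)\le\Big(\sum a_n^2\Big)^{1/2}
\qquad ((a_n)\in l_2,\ w_n\in W_n).
\end{equation}

(ii) A positive multiple of $W$ lies in $W_1$, so $W\subset V$. Applying
\eqref{e:N} to tails, we see that the series converge in $V$ as well. Hence
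$\spn W$ is dense. Let $w,w'\in W$ and $\|w-w'\|\le2^{-n}$. Then
$(w-w')/2$ belongs to each of $W_1,\dots,W_n$, and \eqref{e:N} with
$a_1=\dots=a_n=1/n$ gives $N(w-w')\le 2/\sqrt n$.

(i) Give $B(l_2)$ the topology of coordinatewise convergence, and give $W$ and
$W_n$ the weak topology of $E$. Then
\[
P=B(l_2)\times\prod_{n\ge1}W_n
\]
is compact, and summation maps $P$ onto $B$. We claim that this map is
continuous for the weak topology of $V$. That is, for every $\varphi\in V^*$
the function
\begin{equation}\label{e:series}
\varphi\Big(\sum a_nw_n\Big)=\sum a_n\varphi(w_n)
\end{equation}
is continuous on $P$.

\emph{Each term is continuous.} By (ii), the convex sets
$\{w\in W:\varphi(w)\le c\}$ and $\{w\in W:\varphi(w)\ge c\}$ are norm closed
in $E$. Hence they are weakly closed, and $\varphi$ is continuous on $W$.

\emph{The series converges uniformly.} Choose $z_n\in W_n$ at which $\varphi$
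attains its maximum $p_n$ on $W_n$. By symmetry, $|\varphi|\le p_n$ on $W_n$.
By \eqref{e:N},
\[
\sum_{n\le m}p_n^2=\varphi\Big(\sum_{n\le m}p_nz_n\Big)
\le\|\varphi\|_{V^*}\Big(\sum_{n\le m}p_n^2\Big)^{1/2},
\]
so $(p_n)\in l_2$. By the Cauchy--Schwarz inequality, the terms of
\eqref{e:series} with $n>m$ contribute at most $(\sum_{n>m}p_n^2)^{1/2}$ in
absolute value, and this tends to $0$.

Therefore $B$ is weakly compact in $V$. In particular it is closed, so it is
the closed unit ball of $N$. Now apply Fact \ref{f:basic}(ii).
\end{proof}

\section{Weak and norm topologies on orbits}

The next lemma is needed only for strong continuity in the case of groups. It
is known \cite[Section 8]{Me}, and the idea of translating a small open set
along the orbit is taken from \cite[Theorem 6.9]{Me}. There the small set comes
from Namioka's joint continuity theorem. After passing to a countable subgroup,
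the classical Baire category argument for separable sets is enough.

\begin{lemma}\label{l:orbit}
Let a group $G$ act from the right on a Banach space $E$ by linear isometries.
Then the weak and norm topologies agree on every relatively weakly compact
orbit.
\end{lemma}

\begin{proof}
Suppose that they differ at a point $u$ of such an orbit. By Fact
\ref{f:basic}(iv) there are $\e>0$ and $g_n\in G$ with $ug_n\to u$ weakly and
$\|ug_n-u\|>\e$. Let $H$ be the countable subgroup generated by the $g_n$, and
let $K$ be the weak closure of $uH$. Then $K$ is weakly compact and
$H$-invariant. It lies in the closed span of $uH$, so it is covered by countably
many closed balls of radius $\e/2$. These balls are weakly closed. By Baire's
theorem, one of them contains a nonempty relatively weakly open subset $O$ of
$K$. Choose $t\in H$ with $ut\in O$. Then $Ot^{-1}$ is a weak neighborhood of
$u$ in $K$ of diameter at most $\e$. It contains $ug_n$ for large $n$, a
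contradiction.
\end{proof}

\section{Flows and their representations on reflexive spaces}

\begin{thm}[{\textbf{WAP Representation Theorem} \cite[Theorem 4.6]{Me}}]
\label{t:main}
For a function $f:X\to\R$ on an $S$-flow $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $f\in\WAP_S(X)$.
\item[(ii)] $f(x)=\langle v,\alpha(x)\rangle$ for some representation
$(h,\alpha)$ of $(S,X)$ on a reflexive space $V$, with $h$ weakly continuous,
and some $v\in V$.
\item[(iii)] The same holds with $h$ not required to be continuous.
\end{itemize}
In {\rm(ii)} one can take $h$ strongly continuous whenever $f\in\RUC_S(X)$.
This is so for every wap function $f$ if {\rm(a)} $S$ is a semitopological
group, or {\rm(b)} $X$ is compact and the action is jointly continuous.
\end{thm}

\begin{proof}
(i) $\Longrightarrow$ (ii) Let $W$ be the closed convex hull of
$\pm(\{f\}\cup fS)$ in $E=C(X)$. It is weakly compact by Fact
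\ref{f:basic}(iii), and Lemma \ref{l:ball} gives a reflexive space $V$ with
$f\in V\subset C(X)$. Each $s\in S$ acts on $E$ as a contraction preserving $W$.
So it preserves every $W_n$, and hence $B$. Define
\[
h(s)v=vs,\qquad \langle v,\alpha(x)\rangle=v(x)\qquad(v\in V).
\]
Then $h(s)\in\Theta(V)$. Also $\alpha(x)\in B(V^*)$, since $B\subset B(E)$, and
$\alpha$ is weak$^*$ continuous, since the elements of $V$ are continuous
functions. The identity $(vs)(x)=v(sx)$ shows that $(h,\alpha)$ is a
representation, and $f(x)=\langle f,\alpha(x)\rangle$.

The topology of pointwise convergence on $B$ is Hausdorff and is coarser than
the weak topology of $V$, which is compact on $B$. So the two agree. For
$v\in B$ the map $s\mapsto vs\in B$ is pointwise continuous. Hence $h$ is
weakly continuous.

(ii) $\Longrightarrow$ (iii) is clear.

(iii) $\Longrightarrow$ (i) The formula $(Tu)(x)=\langle u,\alpha(x)\rangle$
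defines a bounded operator $T:V\to C(X)$ with $T(us)=(Tu)s$. The bounded set
$vS$ is relatively weakly compact in $V$, and therefore so is $fS=T(vS)$ in
$C(X)$.

\emph{Strong continuity.} We return to the representation constructed above.
If $f\in\RUC_S(X)$, then $W\subset\RUC_S(X)$. By Lemma \ref{l:ball}(ii), the map
$s\mapsto ws\in W$ is $N$-continuous for every $w\in W$. Since $\spn W$ is dense
in $V$ and all $h(s)$ are contractions, $h$ is strongly continuous.

It remains to check that $f\in\RUC_S(X)$ in the two cases. In case (a), the map
$s\mapsto fs$ is weakly continuous into $V$, hence into $C(X)$, and so it is
norm continuous by Lemma \ref{l:orbit}. In case (b), given $s_0\in S$ and
$\e>0$, the open set $\{(s,x):|f(sx)-f(s_0x)|<\e\}$ contains $\{s_0\}\times X$.
By compactness it contains $U\times X$ for some neighborhood $U$ of $s_0$.
\end{proof}

A flow $X$ is called \emph{wap} if the functions in $\WAP_S(X)$ separate points
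from closed sets. It is \emph{reflexively approximable} if the maps $\alpha$ of
its weakly continuous reflexive representations do so.

\begin{corol}[{\cite[Theorem 4.7]{Me}}]\label{c:flow}
The wap flows are exactly the reflexively approximable ones.
\end{corol}

\begin{proof}
If $f=\langle v,\alpha(\cdot)\rangle$ separates a point $x$ from a closed set
$F$, then so does $\alpha$. By Theorem \ref{t:main}, this proves that wap flows
are reflexively approximable.

Conversely, let $\alpha(x)$ lie outside the weak$^*$ closure of $\alpha(F)$.
Then there are finitely many functions $f_i=\langle v_i,\alpha(\cdot)\rangle$
such that $g=\sum_i(f_i-f_i(x))^2$ is at least $1$ on $F$, while $g(x)=0$. The
$f_i$ are wap by Theorem \ref{t:main}. So is $g$, by the standard fact that
$\WAP_S(X)$ is a unital algebra. (This fact follows from Fact
\ref{f:basic}(iv): we have $C(X)\cong C(K)$ with $K$ compact, and a sequence in
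$C(K)$ converges weakly iff it converges boundedly and pointwise, so products of
weakly convergent sequences converge weakly.)
\end{proof}

\begin{corol}[{\cite[Theorem 5.1]{Me}}]
Every wap function on a semitopological monoid $S$ has the form
$f(s)=\langle vs,\psi\rangle$, where $S$ acts weakly continuously by
contractions on a reflexive space $V$, $v\in V$ and $\psi\in V^*$. If $S$ is a
group, the action can be taken strongly continuous and isometric.
\end{corol}

\begin{proof}
Apply Theorem \ref{t:main} to the action of $S$ on itself by left translations,
and put $\psi=\alpha(e)$, where $e$ is the identity. In our construction $h(e)$
is the identity operator, so a group acts by invertible contractions with
contractive inverses.
\end{proof}

\begin{remark}
The normalization for which \cite{Me} invokes \cite{LNO} is also available. If
$W\subset B(E)$, then $\frac12W\subset W_1\subset B$. So
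$\max\{\|\cdot\|,\frac12N\}$ is an equivalent norm on $V$ whose unit ball lies
between $W$ and $B(E)$. This ball is preserved by every contraction of $E$ that
preserves $W$. Scaling $f$, we conclude that in Theorem \ref{t:main}(ii) one
can have $\|v\|_V=\|f\|_\infty$.
\end{remark}

\end{document}
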